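# The exact cyclicity of regularized boundary equilibria, and quartic Liénard equations with linear damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many limit cycles can be born in a generic singularly perturbed boundary-equilibrium bifurcation in the plane. The number is 0, 1 or 2. It depends on the regularization only through one tail index, and the bound holds in a fixed neighbourhood, uniformly in the small parameters. The main tool is a new two-cycle criterion for Liénard equations. It also settles a case of Hilbert's sixteenth problem: the maximal number of limit cycles of $\ddot y+f(y)\dot y+g(y)=0$ with $\deg f\le1$ and $\deg g\le4$ is two.

## 1. Results

### 1.1 Boundary equilibria

Consider
$$\dot z=\phi(y/\varepsilon)Z^+(z,\lambda)+\bigl(1-\phi(y/\varepsilon)\bigr)Z^-(z,\lambda),\qquad z=(x,y),\quad\lambda\in\mathbb R.\tag{1}$$
The fields $Z^\pm$ are $C^\infty$, and $\phi$ is a nondecreasing $C^2$ function with limits $0$ and $1$. At $z=0$, $\lambda=0$ we assume that $Z^+=0$, $\partial_xZ_2^+\ne0$ and $Z_2^->0$. (If $Z_2^-<0$, reverse time.)

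Let $\tau$ and $\delta\ne0$ be the trace and determinant of the Jacobian of $Z^+$ there. Let $\gamma$ be the derivative of the Filippov sliding field. We assume that the equilibrium of $Z^+$ crosses $y=0$ with nonzero speed as $\lambda$ varies.

The *cyclicity* is the least $N$ such that some fixed neighbourhood of $0$ contains at most $N$ periodic orbits for all small $\varepsilon>0$ and $|\lambda|$.

The discontinuous limit was classified in [6, 7, 13]. Jelbart, Kristiansen and Wechselberger [11, 12] studied (1) for $\phi$ with algebraic tails. They located the saddle-node, Hopf and Bogdanov–Takens bifurcations and constructed particular families of cycles. For lack of global information on the cycles, they left open whether their boundary-node explosion connects to the Hopf bifurcation [12, §3.4]. Cyclicity bounds are known for sliding cycles at regularized two-folds [10]. I know of no earlier bound for boundary equilibria.

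Put $w=1/\phi-1$ and $t_+=\sup\{\phi<1\}\le\infty$. Suppose that $w$ is $C^\infty$ with $w''>0$ on some interval $(t_0,t_+)$, and define $\psi$ by $w''=\psi(-w')$. We say that $\phi$ has *tail index* $m\in(0,2)$ if
$$\psi(\varepsilon p)/\psi(\varepsilon)\to p^m\quad\text{in }C^\infty_{\rm loc}(0,\infty)\text{ as }\varepsilon\to0.$$

| Regularization | $m$ |
|---|---|
| algebraic tail of order $t^{-k}$, as in [12] | $(k+2)/(k+1)$ |
| tanh, logistic, error function | $1$ |
| Sotomayor–Teixeira, with contact of order $n\ge3$ | $(n-2)/(n-1)$ |

Set
$$D=\delta-\gamma\tau,\qquad L=m\delta+(1-m)\gamma\tau .$$

**Theorem A.** *Let $\phi$ have tail index $m\in(0,2)$, and let $\tau\delta\gamma DL\ne0$. The cyclicity of (1) is exactly*

- *$0$ if $\tau<0$ or $D<0$;*
- *$1$ if $\tau>0$, $D>0$ and $L\delta>0$;*
- *$2$ if $\tau>0$, $D>0$ and $L\delta<0$.*

*In the second case the cycle is hyperbolic, attracting if $\delta>0$ and repelling if $\delta<0$. If in that case $\gamma<0<\delta$, then every cycle close enough to $0$ is joined to a Hopf point by a branch of hyperbolic cycles, parametrized by $\lambda$ at fixed $\varepsilon$.*

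The last statement answers the question of [12, §3.4].

The theorem also corrects the conclusion of [12, §3.2] that the bifurcation diagram is independent of $k$. The Lyapunov coefficient there contains the factor $(k+2)\delta-\gamma\tau=(k+1)L$, whose sign was evaluated only for $\delta>0$. For example, the boundary saddle with $(\tau,\delta,\gamma)=(1,-1,-7/2)$ has cyclicity 2 for $k=1$, but cyclicity 1 for $k\ge2$ and for tanh.

Some tail condition is necessary: for general monotone $\phi$ the cyclicity can be infinite (Proposition 8).

### 1.2 Liénard equations

Let $\sigma,g$ be $C^1$ on an open interval containing $0$. Assume that $y\sigma(y)>0$ for $y\ne0$ and that the zeros of $g$ are isolated. Consider
$$\ddot y-\sigma(y)\dot y+g(y)=0.\tag{2}$$
Put $s=\int_0^y\sigma$. Let $R_+(s)$ and $R_-(s)$ be the quotient $g/\sigma$, as a function of $s$, on $y>0$ and on $y<0$.

**Theorem B.** *Suppose that one of $R_\pm$ is convex, the other is concave, and there is no interval $(0,\eta)$ on which both are affine. Then (2) has at most two periodic orbits, counted with multiplicity.*

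**Theorem C.** *If $f,g$ are real polynomials with $\deg f\le1$ and $\deg g\le4$, then $\ddot y+f(y)\dot y+g(y)=0$ has at most two limit cycles. The bound is attained.*

For linear damping, the sharp bound (one) was known for $\deg g=2$ by Coppel [3] and for $\deg g=3$ by Dumortier, Rousseau and Li [4, 5]. For $\deg g=4$, Huzak [8] proved the bound two for parameters near a slow–fast limit.

We fit a model to each half-orbit and transport the fit along the orbit. This strategy is that of the OpenAI preprint [14] on the case $\deg f\le4$, $g=y$. Cao, Chen and Tang [1] proved a two-cycle criterion from opposite convexity of $f/g$. Both works use $\int g$ as the coordinate and concern a single potential well. We use $\int f$ instead. This requires a different model family and model inequality (Lemma 2), and it allows cycles around several equilibria.

We do not treat (1) when $\tau\delta\gamma DL=0$ or when $\phi$ is only $C^1$. We also do not prove uniqueness of homoclinic parameter values.

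## 2. Arcs

Let $R$ be locally Lipschitz on $(0,\bar s)$ and integrable at $0$, and consider
$$\dot s=v,\qquad \dot v=v-R(s).$$
An *arc* with *tip* $s_1$, where $R(s_1)>0$, is an orbit made of two graphs $v=a(s)>0$ and $v=-b(s)<0$ over $[0,s_1)$ that meet at $(s_1,0)$. They satisfy
$$(a^2/2)'=a-R,\qquad (b^2/2)'=-b-R.\tag{3}$$
The *data* of the arc at level $h$ are $a(h)$, $b(h)$ and the flight time
$$\theta(h)=\int_h^{s_1}(1/a+1/b)\,ds.$$
If no level is named, $h=0$. By (3),
$$\tfrac12\bigl(b(h)^2-a(h)^2\bigr)=\int_h^{s_1}(a+b)\,ds.\tag{4}$$
So $b>a$, and the endpoints determine the enclosed area.

**Lemma 1.** *Suppose that arcs of $R_1$ and $R_2$ have the same endpoints at level $h$. Then on their common range above $h$, either $R_1\equiv R_2$ or $R_1-R_2$ changes sign.*

*Proof.* If $R_1\ge R_2$, comparison in (3) puts the first arc inside the second. Their areas are equal, so they coincide. ∎

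For a variation $\partial$ of the orbit and of $R\in C^1$, the quantity $\eta=v\,\partial v-\dot v\,\partial s$ satisfies $\dot\eta=\eta-v\,\partial R$. Hence
$$a\,\partial a-e^{-\theta}b\,\partial b=\int_0^\theta e^{-t}v\,\partial R\,dt.\tag{5}$$

For (2), with $v=\dot y$, we have $v\,dv=(v-R_\pm)\,ds$. A periodic orbit consists of two graphs over a $y$-interval. That interval contains $0$ in its interior, because $\oint\sigma v^2dt=0$. So periodic orbits are exactly the pairs of arcs of $R_+$ and $R_-$ with the same endpoints. The divergence integral of such an orbit is $\theta_+-\theta_-$.

## 3. Linear arcs

The arcs of affine functions $\ell(s)=\alpha+\beta s$ form a manifold $\mathcal M$ with coordinates $(a,\alpha,\beta)$. Put
$$A=\frac\alpha a,\quad B=\frac\alpha b,\quad j=\frac1a-\frac1b,\quad u=\alpha j=A-B,\quad r=\frac{\alpha}{b-a},$$
$$W_1=A^2-A+\beta,\qquad W_2=B^2+B+\beta .$$
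Note that $AB=ur$. Along an arc, the inverse integrating factor $\ell^2-\ell v+\beta v^2$ (cf. [2]) is a multiple of $e^t$, and it is positive at the tip. Thus $b^2W_2=e^\theta a^2W_1>0$.

Let $X=aW_1\,\partial_a$, at fixed $\alpha,\beta$. The corresponding variation of $s(t)$ is $\alpha+\beta s-Av$, and $Xb=bW_2$. Therefore
$$Xj=-jY,\qquad Xu=-uY,\qquad Xr=-r\bigl((2-u)r+\beta\bigr),\tag{6}$$
where
$$Y=r+\beta-(1-u)(3r+u).$$

Define the positive functions
$$M_i=\frac1{i!}\int_0^\theta e^{-t}s^i\,dt,\qquad \nu=\frac{M_0}{M_1},\qquad\kappa=\frac{M_2}{M_1}.$$
Integration by parts in (5) gives
$$a\,da-e^{-\theta}b\,db=M_1\,(d\alpha+\kappa\,d\beta).\tag{7}$$
Applied to the scaling of $(a,b,\alpha)$, this gives $\alpha M_1=a^2-e^{-\theta}b^2$. So, using continuity at $\alpha=0$,
$$M_1=\frac{a(a+b)(1-u)}{bW_2},\qquad M_0=\frac{(b^2-a^2)(r+\beta)}{b^2W_2},\qquad \nu=\frac{j(r+\beta)}{1-u}.$$
In particular $u<1$.

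We have $W_1W_2=(ur+\beta)^2-u(1-u)(r+\beta)$ and $X\log(W_1W_2)=u-2u^2-4ur$. With (6), these give
$$X\nu=-\frac{jW_1W_2}{(1-u)^2}<0,\qquad X\log(-X\nu)=J-\beta-2\alpha\nu,\tag{8}$$
where $J=(2-u)(u+r)$. Also $XM_i=\alpha M_{i-1}+(i\beta-A)M_i$ for $i=1,2$. Hence
$$X\kappa=\alpha+(\beta-\alpha\nu)\kappa,\qquad X^2\kappa=(\beta-\alpha\nu)X\kappa-\alpha\kappa X\nu.\tag{9}$$

**Lemma 2.** *On $\mathcal M$ we have $X\kappa>0$. The positive function $c=-X\nu/X\kappa$ satisfies $Xc<0$.*

*Proof.* Let $\alpha\le0$. By Cauchy–Schwarz, $\nu\kappa\ge1/2$. Since $e^{-t}\ell=-\frac{d}{dt}(e^{-t}v)$,
$$X\kappa\ge\frac\alpha2+\beta\kappa=\frac1{2M_1}\int_0^\theta e^{-t}s\ell\,dt=\frac1{2M_1}\int_0^\theta e^{-t}v^2dt>0 .$$

Let $\alpha>0$. Then all smaller $a$ also give arcs, and $\kappa\to0$, $\nu\to\infty$ as $a\to0$. By (9), $X^2\kappa>0$ at any zero of $X\kappa$. So if $X\kappa\le0$ somewhere, then $X\kappa<0$ for all smaller $a$. This contradicts $\kappa\to0^+$.

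Now put $V=-X\log c$. By (8) and (9),
$$V=2\beta+\alpha(\nu+c\kappa)-J.$$
Differentiating, and using $X\nu+cX\kappa=0$ and (6), we get
$$XV=-\alpha c\kappa V+(1-u)K,\qquad K=2Y(u+r)+(2-u)r(4r+u).\tag{10}$$
We must show that $V>0$.

*Case $\alpha=0$.* Here $V=2\beta>0$.

*Case $\alpha>0$.* Here $A>B>0$, and
$$Y=W_1-\frac{(1-u)r(A+B)}{A},\qquad u(u+r)=A^2-AB+B^2<A^2,\qquad u(4r+u)=(A+B)^2 .$$
Hence
$$uK>r(A+B)\bigl[(2-u)(A+B)-2(1-u)A\bigr]>0.$$
If $V\le0$ somewhere, then (10) gives $V<0$ for all smaller $a$. So $c$ is bounded as $a\to0$. Then $d\nu=-c\,d\kappa$ shows that $\nu$ is bounded, a contradiction.

*Case $\alpha<0$.* The function $U(t)=\ell(s(t))$ solves $\ddot U-\dot U+\beta U=0$ and has two zeros. So $\beta>1/4$, and every $a>0$ gives an arc.

On $0<s<|\alpha|/\beta$ we have $(b-a)'=-2+\ell\,(1/a-1/b)<-2$. Thus $b-a>2|\alpha|/\beta$ at level $0$, that is, $\beta>2|r|$. Since $u,r<0$, it follows that $Y\ge(4-3u)|r|\ge2(2-u)|r|$. As $|4r+u|<4|u+r|$, we get $K<0$.

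If $V\le0$ somewhere, then (10) gives $V<0$ for all larger $a$. But by scaling, $V(a,\alpha,\beta)=V(1,\alpha/a,\beta)\to2\beta>0$ as $a\to\infty$. ∎

**Lemma 3.** *The data map $(a,b,\theta):\mathcal M\to\{0<a<b\}\times(0,\infty)$ is a diffeomorphism. In these coordinates, with $E=a^{-1}\partial_a+b^{-1}\partial_b$,*
$$E\beta=-c,\qquad E\alpha=\nu+c\kappa,\qquad \partial_\theta\beta<0<\partial_\theta\alpha.\tag{11}$$
*The functions $\alpha,\beta$ extend continuously to $\theta=\infty$, with values $ab/(b-a)$ and $-ab/(b-a)^2$.*

*Proof.* Divide (7) by $M_1$, take the exterior derivative and contract with $X$:
$$(X\kappa)\,d\beta=X(1/M_1)\,(a\,da-e^{-\theta}b\,db)+\frac{e^{-\theta}b}{M_1}\,(X\theta\,db-Xb\,d\theta).$$
Together with (7), this expresses $d\beta$ and $d\alpha$ through $da,db,d\theta$. So the map is a local diffeomorphism. Evaluating on $E$ and $\partial_\theta$, with $M_0=1-e^{-\theta}$, gives (11).

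By scaling, $\beta$ is locally a function of $\theta$ and $\rho=(b-a)/(b+a)$. Since $E\rho<0$, we have $\partial_\rho\beta>0$.

Fix $\theta=2x$ and put $\xi^2=(1-4\beta)x^2$. The solutions of $\ddot v-\dot v+\beta v=0$ with $\int_0^\theta v\,dt=0$ form a line. Solving explicitly, with $a=v(0)$ and $b=-v(\theta)$, gives
$$\rho=\frac{\sinh x-x\,\xi^{-1}\sinh\xi}{\cosh x-\cosh\xi}.\tag{12}$$
This extends continuously to all real $\xi^2$. It tends to $0$ as $\xi^2\to\infty$ and exceeds $1$ at $\xi^2=-4\pi^2$.

Counting the zeros of $v$ shows that the line gives an arc exactly when $\xi^2>-4\pi^2$ and $|\rho|<1$. On that set $\partial_\beta\rho>0$. So each $\rho\in(0,1)$ comes from exactly one $\beta$, and the data map is bijective.

For fixed $\beta<0$, (12) tends to $(1-4\beta)^{-1/2}$ as $\theta\to\infty$. This gives the limit of $\beta$. Once $\beta<0$ we have $0<\alpha<1/j$, and $W_1=e^{-\theta}b^2W_2/a^2\to0$ gives the limit of $\alpha$. Both limits are monotone, hence locally uniform. ∎

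## 4. Transport of the fit

By Lemma 3, the data of any arc at level $h$ are those of a unique affine function
$$\ell_h(s)=\alpha(h)+\beta(h)(s-h),$$
which we call the *fit*. By (3), the data move with $h$ along a vector field $S-R(h)E$, where $S$ does not depend on $R$. For a linear arc, $\alpha'=\beta$ and $\beta'=0$. So (11) gives, for every arc,
$$\beta'=c\,(R-\alpha),\qquad \alpha'=\beta-(\nu+c\kappa)(R-\alpha).\tag{13}$$

**Lemma 4.** *Let $R$ be $C^1$, and let $(\alpha,\beta)$ be the fit at level $0$ of an arc with tip $s_1$.*

1. *If $R'\ge\beta_0$ on $(0,s_1]$, then $\beta\ge\beta_0$.*
2. *If $R-sR'\le\alpha_0$ on $(0,s_1]$, then $\alpha\le\alpha_0$.*
3. *If $R$ is convex, then $d\beta/da\ge0$ along the family of arcs of $R$. The inequality is strict unless $R$ is affine on $(0,s_1]$.*

*The same holds with all inequalities reversed and "concave" in place of "convex".*

*Proof.* For (1) and (2), put $\Lambda(h)=\beta(h)-\beta_0$ and $\Lambda(h)=\alpha_0-\ell_h(0)$ respectively. By (13), $\Lambda'$ is a positive multiple of $R(h)-\alpha(h)$.

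By Lemma 1, $R(s^*)=\ell_h(s^*)$ for some $s^*\in(h,s_1]$. The hypothesis says that $R-\beta_0s$, respectively $(R-\alpha_0)/s$, is nondecreasing. Therefore
$$R(h)-\alpha(h)\le(s^*-h)\Lambda,\qquad\text{respectively}\qquad R(h)-\alpha(h)\le(1-h/s^*)\Lambda .$$
So $\Lambda'<0$ wherever $\Lambda<0$.

Suppose that near the tip $R$ is a line of slope $\beta_0$, respectively of intercept $\alpha_0$. Then $\Lambda=0$ near the tip, and so $\Lambda\ge0$ at all levels. In general, continue $R$ beyond $s_1-\eta$ by such a line. This preserves the monotonicity. Keep the tip fixed and let $\eta\to0$.

For (3), apply (2) with base level $h$ and $\alpha_0=R(h)$. This gives $R(h)\ge\alpha(h)$ for all $h>0$.

Parametrize the arcs by their tip $\zeta$, so that $a_\zeta>0$ at every level. By (5) and (7), $\alpha_\zeta=-\kappa\beta_\zeta$. Regard $c$ as a function of $(a,\alpha,\beta)$ and differentiate (13):
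$$(\beta_\zeta)'=c_a\,a_\zeta\,(R-\alpha)+\bigl[(c_\beta-\kappa c_\alpha)(R-\alpha)+c\kappa\bigr]\beta_\zeta.\tag{14}$$
By Lemma 2, $c_a<0$, so the first term is nonpositive. The coefficients are integrable at $h=0$.

If $R$ is affine near the tip, then $\beta_\zeta=0$ there, and integrating downwards gives $\beta_\zeta\ge0$ at all levels. In general, continue $R$ by its tangent line at $s_1-\eta$. These convex functions converge to $R$ in $C^1[s_1/2,s_1]$. So the data and their $\zeta$-derivatives converge, and again $\beta_\zeta\ge0$ at all levels.

Now (14) gives $\beta_\zeta(0)>0$ unless $R\equiv\alpha$. In that case (13) shows that $R$ is affine. The reversed statements have the same proofs. ∎

## 5. Proofs of Theorems B and C

Say that a $C^1$ function $\Delta$ on an interval has *property* (P) if:

- (P1) at each zero with $\Delta'=0$, it is locally $C^2$ and $\Delta''<0$;
- (P2) there are no zeros $r_1<r_2$ with $\Delta'(r_1)\le0\le\Delta'(r_2)$.

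Such a function has at most two zeros, counted with multiplicity. Indeed, its zeros are isolated. Just after a zero with $\Delta'\le0$ it is negative, so a further zero would contradict (P2). Just after a zero with $\Delta'>0$ it is positive, so by (P1) the next zero has $\Delta'<0$ and is the last.

For a displacement function, the signs in (P) do not depend on the choice of outward-oriented transversal.

### The matching function

Take finitely many periodic orbits of (2), and let $a$ range between their extreme values. On either side, the upper branch starting from $(0,a)$ reaches $v=0$ at some $s_1$ with $R(s_1)\ge0$. If $R(s_1)>0$, the orbit returns to $s=0$ by (4), and it is an arc.

By (3), the difference of the squares of two upper branches increases with $s$. So $s_1$ increases strictly with $a$, and only finitely many values of $a$ have $R(s_1)=0$. As $a$ approaches such an exceptional value, the arc passes near an equilibrium, so $\theta\to\infty$. The increasing function $b(a)$ may jump there. Fill in each jump by a segment, and set $\theta=\infty$ on it.

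By (5), the completed curve is a $C^1$ graph
$$b^2-a^2=\mathcal A_\pm(a^2+b^2),\qquad \mathcal A_\pm'=\tanh(\theta_\pm/2).$$
By Lemma 3, the fit is continuous along this curve. On the added segments $\beta$ increases and $\alpha$ decreases.

Put $\Delta=\mathcal A_+-\mathcal A_-$. Periodic orbits are zeros of $\Delta$, and near them $\Delta$ is an outward displacement function. By (11), at every zero of $\Delta$,
$$\operatorname{sgn}\Delta'=\operatorname{sgn}(\theta_+-\theta_-)=\operatorname{sgn}(\beta_--\beta_+)=\operatorname{sgn}(\alpha_+-\alpha_-).\tag{15}$$

### Proof of Theorem B

The symmetry $(y,t)\mapsto(-y,-t)$ exchanges the two sides, so assume that $R_+$ is convex and $R_-$ is concave. A concave function is positive between two tips, so the minus side has no exceptional values.

By Lemma 4(3), $\beta_--\beta_+$ is strictly decreasing. With (15), this gives (P2).

At a zero with $\Delta'=0$ we have $\theta_+=\theta_-<\infty$, and the two curves are tangent. Hence
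$$0<(\beta_+-\beta_-)'=\partial_\theta\beta\cdot(\theta_+-\theta_-)',$$
so $\Delta''<0$. Thus $\Delta$ has property (P). ∎

### Proof of Theorem C

Constant $f$ gives no limit cycles. Otherwise, translate $y$ and rescale time to obtain (2) with $\sigma=y$ and $g=\sum g_iy^i$. By the symmetry above we may assume $g_4\ge0$. With $y=\sqrt{2s}$,
$$R_\pm=g_1+2g_3s\pm G(s),\qquad G=g_0y^{-1}+g_2y+g_4y^3 .$$
There are four cases.

- **$g_0\ge0$, $g_2\ge0$.** If $G\equiv0$, then $R_+=R_-$ and no periodic orbit is isolated. Otherwise $G>0$, and Lemma 1 excludes periodic orbits.
- **$g_0\ge0>g_2$.** Here $G_{ss}=3g_0y^{-5}-g_2y^{-3}+3g_4y^{-1}>0$, and Theorem B applies.
- **$g_0<0\le g_2$.** Here $G_s=-g_0y^{-3}+g_2y^{-1}+3g_4y$ has a positive lower bound on bounded intervals. By Lemma 4(1), $\beta_+>2g_3>\beta_-$ on the completed curves.
- **$g_0<0$, $g_2<0$.** Here $G-sG_s=\frac12(3g_0y^{-1}+g_2y-g_4y^3)$ has a negative upper bound on bounded intervals. By Lemma 4(2), $\alpha_+<g_1<\alpha_-$ on the completed curves.

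In the last two cases, (15) gives $\Delta'<0$ at every zero, so there is at most one periodic orbit.

For sharpness take $g=g_0+y+g_2y^2+y^4$. When $g_0=g_2=0$ we have $R_+>R_-$, so small orbits spiral inwards by (5). A small $g_2<0$ makes still smaller orbits spiral outwards. A much smaller $g_0>0$ then turns the equilibrium into a sink. The Poincaré–Bendixson theorem gives two cycles. ∎

## 6. The limit equation

For $0<m<2$ let
$$p(y)=\bigl(1+(m-1)y\bigr)_+^{-1/(m-1)},$$
with $p=e^{-y}$ if $m=1$. The domain is $y>-1/(m-1)$ if $m>1$, and $\mathbb R$ otherwise. Then $p$ is $C^1$, $p(0)=1$ and $p'=-p^m$.

In §7 we show that (1), with $\tau=1$, rescales to equation (2) with
$$\sigma=1-p,\qquad g=\gamma s+Dy-\mu,\qquad g'=\delta-\gamma p.\tag{16}$$
Here $\mu$ is the rescaled parameter. For a periodic orbit put
$$\chi=\delta\oint\operatorname{div}\,dt .$$

**Proposition 5.** *Consider (16) with $D>0$ and $\delta\ne0$.*

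1. *If $\mu\delta\ge0$, every periodic orbit has $\chi<0$.*
2. *If $\mu\delta<0<L\delta$, there is no periodic orbit.*
3. *If $\mu\delta<0$ and $L\delta\le0$, then $\delta\Delta$ has property (P).*

*Proof.* **Step 1: if $\mu\delta\ge0$, then $R_+-R_-$ has at most one zero.**

Suppose it has two. Let $\ell=\alpha+\beta s$ be the line through the two intersection points. Then $H(y)=g-\sigma\ell(s)$ has two negative and two positive zeros. Where $p>0$,
$$p\,(H'/p^m)'=\Pi(p):=m\delta+(1-m)\gamma p-\beta(1-p)\bigl(m+(3-m)p\bigr).$$
If $m<1$ there is also a half-line on which $p=0$, and $H'=\delta-\beta$ on it.

Suppose first that $H$ does not vanish identically on such a half-line. Then $H'$ changes sign at least three times in $\{p>0\}$, so the quadratic $\Pi$ has two simple positive roots. Its extreme coefficients $m(\delta-\beta)$ and $(3-m)\beta$ therefore have a common sign, which must be that of $\delta$. So $\delta H'$ has the sign pattern $-,+,-,+$, and $\delta H>0$ between the two middle zeros.

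In the remaining case $\beta=\delta$ and $H/p=\ell(s)-Dp^{1-m}/(2-m)$. Since $p^{1-m}$ is affine in $y$, the function $\delta H/p$ is strictly convex where $p>0$. It has two negative zeros, so it is positive at $0$.

In both cases $-\mu\delta=\delta H(0)>0$, a contradiction.

**Step 2: proof of (2).** Let $y_\pm(s)$ be the two branches and $\sigma_\pm=\sigma(y_\pm)$. Write
$$R_+-R_-=\bigl(|\sigma_+|^{-1}+|\sigma_-|^{-1}\bigr)\bigl(\Xi(s)-\mu\bigr).$$
Here $\Xi$ is the mean of $\gamma s+Dy_\pm$ with weights $|\sigma_\pm|^{-1}$, and it does not depend on $\mu$.

From $\sigma=y-my^2/2+O(y^3)$ we get $\Xi=Ls+o(s)$ as $s\to0$. As $s\to\infty$ we have $\sigma_+\to1$ and $\sigma_-\to-\infty$, so $\Xi=\delta s+o(s)$. By Step 1, $\delta\Xi$ takes each positive value at most once. If $L\delta>0$, it follows that $\delta\Xi>0$ everywhere. Lemma 1 now gives (2).

**Step 3: proof of (1).** We use Coppel's scaling argument [3]. Let side 1 be the minus side if $\delta>0$ and the plus side if $\delta<0$. Let side 2 be the other.

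Given a periodic orbit, Lemma 1 and Steps 1–2 provide $s_0$ in the common range with $R_1>R_2$ before $s_0$ and $R_1<R_2$ after it. Moreover
$$\frac{R_1}{s}=\frac1{|\sigma|}\Bigl(\frac{|\mu|+D|y|}{s}-\gamma\operatorname{sgn}\delta\Bigr).$$
The bracket is strictly decreasing in $s$ and positive at the tip. So $R_1/s$ is strictly decreasing along arc 1.

Let $h_1,h_2$ be the tips. Arc 1 lies strictly inside arc 2 on $(0,s_0]$. If $h_1\le h_2$, comparison downwards from $h_1$ puts it inside on $[s_0,h_1]$ too, contradicting (4). So $\vartheta=h_2/h_1<1$.

Shrink arc 1 by the factor $\vartheta$. The result is an arc of $\vartheta R_1(s/\vartheta)<R_1(s)$, with tip $h_2$ and flight time $\theta_1$. By downward comparison it lies inside arc 1, and it lies inside arc 2 on $[s_0,h_2]$. So it lies inside arc 2 everywhere, with the same tip. Hence $\theta_1>\theta_2$, which says that $\chi<0$.

**Step 4: proof of (3).** Put $N=m+(3-m)p$ and
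$$\Phi=g-\sigma(2\gamma\sigma+3D)\,p^{1-m}/N.$$
Where $p>0$, differentiation with $\sigma'=p^m$ gives
$$\frac{d^2R_\pm}{ds^2}=\frac{p^{2m-1}N\,\Phi}{\sigma^5},\qquad
\frac{d\Phi}{dy}=\frac{\sigma}{N^2}\Bigl[m(3-m)\delta\sigma^2-L\bigl(m+(3-m)p^2\bigr)\Bigr].$$
Since $L\delta\le0$, we get $\delta\Phi\ge\delta\Phi(0)=-\mu\delta>0$. Where $p=0$, the $C^1$ function $R_+$ is affine. So $\delta R_+$ is convex and $\delta R_-$ is strictly concave. The proof of Theorem B gives (3). ∎

## 7. The upper bounds in Theorem A

We argue along sequences in which $\varepsilon,\lambda\to0$ and periodic orbits $\Gamma$ of (1) shrink to the origin. We pass to subsequences freely. From now on, $c$ and $C$ denote positive constants that are uniform along the sequence.

### 7.1 Reduction

Divide (1) by $Z_2^-$ and take a first integral of $Z^-$ as the coordinate $x$. Such changes of time preserve all the signs in Theorem A. Now $Z^-=(0,1)$ and $Z^+=(P,Q)$, with $P_x=\gamma$ and $Q_x\ne0$ at the origin.

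At the lowest point of $\Gamma$ we have $1-\phi=-\phi Q=o(1)$. So $\omega(y)=w(y/\varepsilon)$ is $o(1)$ on $\Gamma$, and only the tail of $\phi$ matters. Dividing by $\phi$ gives
$$\dot x=P,\qquad\dot y=Q+\omega(y).\tag{17}$$

Use $q=Q$ as a coordinate. Then $\dot q=F(q,y)+Q_y\dot y$ with $F=Q_xP$. At the origin $F_q=\gamma$, $F_y=-\delta$ and $F_\lambda\ne0$. Put $v=\dot y$, $p=-\omega'$ and $g(y)=-F(-\omega(y),y)$. Then
$$\dot y=v,\qquad\dot v=(T(y,v)-p)v-g(y),\tag{18}$$
where, uniformly on and inside $\Gamma$,
$$T=\tau+o(1),\qquad \operatorname{div}=\tau-p+o(1),\qquad g'=\delta-\gamma p+o(1+p).$$
Since $\oint(T-p)v^2dt=0$, there are no cycles if $\tau<0$. So let $\tau>0$, and scale time to make $\tau=1$. This multiplies $w$ by a constant and does not change $m$.

Let $y_\varepsilon$ be the point where $p=1$, and put $l=\varepsilon^2/\psi(\varepsilon)$. Then $y_\varepsilon\to0$, because $-w'$ is decreasing and integrable, and $l\to0$, because $m<2$. Replace $y-y_\varepsilon,q,v,\omega,g$ by their quotients by $l$, keeping the names. Equation (18) keeps its form, and now
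$$p(0)=1,\qquad p'=-\psi(\varepsilon p)/\psi(\varepsilon).$$

The tail condition gives $t\psi'(t)/\psi(t)\to m$ as $t\to0$. So $-p'$ lies between $p^{m_1}$ and $p^{m_2}$ for some fixed $0<m_1<m_2<2$. Integrating $d\omega/dp=p/|p'|$, we find that $p$ is bounded where $\omega$ is bounded, and that
$$\omega\le C+p^2 .\tag{19}$$

Put $\mu=-g(0)$. If $\mu$ converges, the system converges to the limit equation (16). In the coordinates $(q,y)$ the convergence is $C^2$ on compact sets and $C^\infty$ near $y=0$.

### 7.2 Five facts

**(a)** *$\Gamma$ contains a point with $y=o(1)$.* This follows from $\oint(T-p)v^2dt=0$.

**(b)** *All cycles are nested around a single equilibrium $y_*$, and $g'(y_*)>0$.* At a zero of $g'$ we have $p=\delta/\gamma+o(1)$, so $g''$ has the sign of $\gamma$ there. Hence $g$ has at most one critical point. The claim follows from $g(y_{\min})<0<g(y_{\max})$. In particular, the return map is defined between any two cycles.

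**(c)** *A segment of $\Gamma$ on which $p\le C$ and $|v|+|g|\ge c$ has duration at most $C+C\int|dy|/(1+|g|)$.* For small $c_1$, on the set $|v|\le c_1|g|$ we have
$$\frac{d}{dt}\frac vg=-1+(T-p)\frac vg-g'\frac{v^2}{g^2}\le-\frac12 .$$
Each time interval in this set has length at most $4c_1$. It contains an end of the segment or one of the two zeros of $v$. Outside this set, $|v|\ge c(1+|g|)$.

**(d)** *If $\Gamma$ comes within $o(1)$ of an equilibrium with $p\le C$ and $g'\ge c$, then $\Gamma$ shrinks to $(y,v)=(0,0)$ and $\mu\to0$.* Near the equilibrium the fields are uniformly $C^2$, and we may assume that their linearizations converge. If the limit is a sink or a source, a fixed neighbourhood meets no cycle. So the limit is a centre, and $\Gamma$ makes its full turn within distance $o(1)$. Now use (a).

**(e)** *Put $\Omega=\max_\Gamma\omega$. Then*
$$|y|+|v|+|g|\le C\Omega\ \text{ on }\Gamma,\qquad -y_{\min}\le C\sqrt\Omega,\qquad \Omega\le C(1+y_{\max}).\tag{20}$$
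To see this, write the unscaled system (17) around the equilibrium $z_*$ of $Z^+$ as
$$\dot z=\mathbf J(z-z_*)+o(|z-z_*|)+O(\omega).$$
The matrix $\mathbf J$ is hyperbolic, so variation of constants gives
$$\max_\Gamma|z-z_*|\le Cl\Omega.\tag{21}$$
With (a), this gives the first bound. The second follows from $dy=-d\omega/p$ and (19).

For the third, $P=0$ at the extremes of $x$, and $P_x\ne0$. So the oscillation of $x$ is at most $C$ times that of $y$. At the extremes of $y$ we have $\omega=-Q$, so the same holds for the oscillation of $\omega$. Thus $\Omega\le C(1+y_{\max}+\sqrt\Omega)$.

### 7.3 There are no cycles if $D<0$

Choose a small $\eta>0$ with $\delta-\gamma p<0$ for $|p-1|\le2\eta$. By (b), $|p(y_*)-1|>2\eta$.

If $p(y_*)<1-2\eta$, replace $T$ by the constant $T_0=1-\eta$. The interior of $\Gamma$ becomes forward invariant and $y_*$ is a source. So the new equation has a periodic orbit. If $p(y_*)>1+2\eta$, the same argument works in reversed time with $T_0=1+\eta$.

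After a translation, the new equation has the form (2) with $\sigma=T_0-p$. At points $y_\pm$ with equal $s$ we have $\int_{y_-}^{y_+}p=T_0(y_+-y_-)$. Hence
$$g(y_+)-g(y_-)=(\delta-\gamma T_0+o(1))(y_+-y_-)<0 .$$
On the side not containing $y_*$, the function $g$ has the sign of $\sigma$. The inequality then forces $g(y_+)$ and $g(y_-)$ to have the same sign. So $R_+$ and $R_-$ have opposite signs throughout their common range, contradicting Lemma 1.

From now on $D>0$.

### 7.4 Large cycles

**Lemma 6.** *Suppose $\Omega\to\infty$. Then $\delta>0$. The positive part of the divergence has integral $O(\log\Omega)$ over $\Gamma$. The integral of the divergence over $\Gamma\cap\{v>0,\ \omega\ge\Omega/2\}$ is at most $-c\sqrt\Omega$. In particular $\chi<0$.*

*Proof.* Suppose $\delta<0$, and let $v=a(y)$ be the rising branch. Let $y_1=O(1)$ be the point where $p$ takes a fixed value, so small that $g'\le\delta/2$ for $y\ge y_1$. By (20), $y_{\max}>y_1$.

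Since $g'\le Cp$ and $g(y_{\max})>0$, we have $-g\le C\omega$. By (19), $-g\le Cp\sqrt\Omega$ on $[y_{\min},y_1]$. On that interval $a'=T-p-g/a\le2$ whenever $a\ge C\sqrt\Omega$. With (20), this gives $a(y_1)\le C\sqrt\Omega$.

On $[y_1,y_{\max}]$ we have $g\ge|\delta|(y_{\max}-y)/2$. So for small $c$, the function $a-c(y_{\max}-y)$ has negative derivative at each of its zeros in $[y_1,y_{\max})$. It is positive just before $y_{\max}$, so it has no such zeros. Thus $y_{\max}\le C\sqrt\Omega$, contradicting (20).

So $\delta>0$. Choose $\eta$ with $g'\ge c$ on $\{p\le1+2\eta\}$. The divergence is negative outside the segment $\Gamma\cap\{p\le1+\eta\}$. On this segment $|v|+|g|\ge c$ by (d). By (c) and (20), its duration is at most
$$C+C\int\frac{|dg|}{1+|g|}=O(\log\Omega).$$

On the rising branch with $\omega\ge\Omega/2$ we have $p\ge c\sqrt\Omega$ and $\dot v\le C\Omega-pv/2$. This branch starts at $v=0$, so $v\le C\sqrt\Omega$ on it. Hence $\int p\,dt=\int|d\omega|/v\ge c\sqrt\Omega$. ∎

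### 7.5 Counting

**Lemma 7.** *Every sequence of cycles has a subsequence of one of the following types.*

- *Type I: $\mu$ converges and $\Gamma$ converges to a periodic orbit of (16).*
- *Type II: $\mu\to0$, $\Gamma$ shrinks to $(0,0)$, and $\operatorname{sgn}\chi=-\operatorname{sgn}(L\delta)$.*
- *Type III: $\chi<0$, and either $\Omega\to\infty$ or $\Gamma$ accumulates on an equilibrium of (16) with $g'\le0$.*

*Proof.* By Lemma 6 we may assume that $\Omega$ is bounded. By (20), we may then assume that $\mu$ converges and that $\Gamma$ has a compact Hausdorff limit.

If the limit contains no equilibrium, the periods are bounded by (c). This gives Type I.

If it contains an equilibrium with $g'>0$, then (d) applies. At $\mu=0$, the origin of (16) is a weak focus. Its first Lyapunov coefficient has the sign of $(\sigma''g'-\sigma'g'')(0)=-L\ne0$. By the nondegenerate Hopf theorem, small cycles of $C^\infty$-close fields are hyperbolic, and they are attracting exactly when $L>0$. This gives Type II.

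Otherwise the limit contains exactly one equilibrium, and $\delta\le\gamma p$ there. Since $\gamma<\delta$, this forces $\delta(1-p)<0$. So $\delta\operatorname{div}\le-c$ in a fixed strip around that equilibrium. The time spent in the strip tends to infinity, and by (c) the time spent outside it is bounded. This gives Type III. ∎

**Suppose $L\delta>0$.** By Proposition 5, all three types have $\chi<0$. So all cycles in a small enough neighbourhood are hyperbolic, with the same stability. By (b) there is at most one.

**Suppose $L\delta<0$.** We show that $\delta$ times the displacement function has property (P), which gives at most two cycles.

A sequence with $\chi=0$ must be of Type I, with a nonhyperbolic limit. So (P1) follows from Proposition 5 and $C^2$ convergence.

For (P2), suppose that $\Gamma$ lies inside $\Gamma'$ and $\chi(\Gamma)\le0\le\chi(\Gamma')$. If $\Gamma'$ were of Type II, then $\Gamma$ would be too, and $\chi(\Gamma)>0$. So $\Gamma'$ is of Type I, and $\mu\delta<0$ in the limit by Proposition 5(1). The limit of $\Gamma'$ surrounds only an equilibrium with $g'>0$. Hence $\Gamma$ is also of Type I.

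By (P2) for the limit equation, the two limits are the same nonhyperbolic cycle. Near it, $\delta$ times the displacement is strictly concave. This contradicts $\chi(\Gamma)\le0\le\chi(\Gamma')$.

## 8. Completion of the proof of Theorem A

### 8.1 The bounds are attained

Since $F_\lambda\ne0$, any prescribed $\mu$ is realized by some $\lambda(\varepsilon)\to0$. So it suffices to find hyperbolic cycles of (16). The Hopf bifurcation gives one for small $\mu$ with $\mu L>0$.

If $L\delta<0$, this cycle has $\chi>0$. Continue it, with $|\mu|$ increasing, for as long as $\chi>0$. Lemma 7 applies to (16) itself, which is (17) with linear $Z^+$ and no error terms. At the end of the branch, Types II and III are impossible. So the branch ends at a periodic orbit with $\chi=0$, which is double by Proposition 5. Shortly before that point the displacement has a simple zero near the double one, and hence two simple zeros.

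### 8.2 The branch to the Hopf point

Let $\gamma<0<\delta$ and $L>0$, and orient $\lambda$ so that $F_\lambda>0$. All cycles are hyperbolic and attracting. We first show that $y_{\max}$ increases with $\lambda$ when $\Omega$ is large.

Start the cycle at $y_{\max}$ and put $I(t)=\exp(-\int_0^t\operatorname{div})$. By the variational equation, $dy_{\max}/d\lambda$ has the sign of
$$\oint I\,v\,(1+o(1))\,dt=\int_{y_{\min}}^{y_{\max}}\bigl[(1+o(1))I_+-(1+o(1))I_-\bigr]dy,$$
where $I_+$ and $I_-$ are the values on the rising and falling branches.

By Lemma 6, $I_+/I_-\to\infty$ uniformly at levels with $\omega\le\Omega/2$. Also, $I$ increases in time where $\omega\ge\Omega/4$. So the values of $I_+$ on $\{\Omega/4\le\omega\le\Omega/2\}$ exceed all values of $I_-$ on $\{\omega\ge\Omega/2\}$ by a factor $e^{c\sqrt\Omega}$. By convexity of $\omega$, the first of these $y$-intervals is at least half as long as the second. Hence the integral is positive.

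Now fix a small $\varepsilon$, take a cycle close to the origin, and continue it with $\lambda$ decreasing. The rescaled $y_{\max}$ stays below the larger of its initial value and a fixed constant. By (20) and (21), the cycle and $z_*$ stay close to $y=0$ and to each other in the original coordinates. By transversality, $\lambda$ and $z_*$ stay small.

So the branch remains in a compact part of the region where all cycles are hyperbolic. There $g'>0$, so the only equilibrium has positive determinant. The branch can therefore end only by shrinking to that equilibrium, at a Hopf point. This completes the proof of Theorem A. ∎

### 8.3 A tail condition is necessary

For regularized two-folds, unbounded numbers of cycles were found in [9]. The same happens here.

**Proposition 8.** *If $\tau>0$ and $D>0$, there is a $C^\infty$ function $\phi$ with $\phi'>0$ for which (1) has infinite cyclicity.*

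*Proof.* Normalize to (17) with $\tau=1$. For each $N$, first-order averaging gives an odd polynomial $S_N$ with $|S_N|,|S_N'|<1/2$ on $[-1,1]$ such that
$$\ddot y-S_N'(y)\dot y+Dy+\gamma S_N(y)=0\tag{22}$$
has $N$ hyperbolic cycles in $|y|<1$. The conservative term $\gamma S_N$ does not affect the averaged amplitude equation.

Choose positive $\varepsilon_{N+1}<\varepsilon_N/10$ and set
$$w(3N+y)=\varepsilon_N\bigl(2-y+S_N(y)\bigr),\qquad|y|\le1 .$$
Extend $w$ smoothly with $w'<0$ and $w(-\infty)=\infty$.

For $\varepsilon=\varepsilon_N$, rescale as in §7.1 with $y_\varepsilon=3N\varepsilon$ and $l=\varepsilon$, and choose $\lambda$ so that $\mu=0$. The resulting system is as $C^1$-close to (22) as we wish, provided $\varepsilon_N$ is small enough. It then has at least $N$ cycles, and these tend to the origin as $N\to\infty$. ∎
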